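\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claim}[theorem]
\newenvironment{claim}
  {\par\smallskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}
  {\par\smallskip}
\newcommand{\done}{ This proves~(\arabic{claim}).\par\smallskip}
\newcommand{\sm}{\setminus}
\newcommand{\CC}{\mathcal C}
\renewcommand{\emptyset}{\varnothing}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt}

\title{Building the graphs with a single hole length,\\ for every length at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\ell\ge5$, we prove that the graphs whose holes all have length
$\ell$ are exactly those built from single vertices by four explicit
operations. This settles the cases $\ell=5$ and $\ell=6$, which were open.
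The statement is false for $\ell=4$.
\end{abstract}

\section{Introduction}

A \emph{hole} is a chordless cycle on four or more vertices. Let $\CC_\ell$
be the class of graphs with no hole of length other than $\ell$. Chordal
graphs, which have no hole at all, are obtained by gluing complete graphs
along cliques~\cite{dirac}. We look for a construction of the same kind for
$\CC_\ell$.

In~\cite{source}, Horsfield, Preissmann, Robin, Sintiari, Trotignon and
Vu\v skovi\'c prove that for $\ell\ge7$, a graph of $\CC_\ell$ with no clique
cutset and no universal vertex is a ring (in the sense of~\cite{bpv}) or a
blowup of a template. Cook and Seymour independently found an equivalent
description, see~\cite{cook}. The joint paper~\cite{joint} of the two groups
leaves open the lengths $4$, $5$ and $6$. In~\cite{wangwu}, the description is
used to bound the chromatic number optimally for odd $\ell\ge7$.

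For shorter holes, the descriptions that we know of exclude further induced
subgraphs. Subclasses of $\CC_5$ are described in~\cite{penev1,penev2}, and
the $P_7$-free graphs of $\CC_6$ are covered by~\cite{chps}.
In~\cite{woodroofe}, the independence complexes of the graphs of $\CC_5$ are
shown to be vertex decomposable.

Here we describe $\CC_\ell$ for all $\ell\ge5$ at once. A graph is in
$\CC_\ell$ if and only if it can be built from single vertices by gluing
along cliques, adding universal vertices, adding \emph{shadows} and
\emph{copying paths}. This is Theorem~\ref{th:main}. The last two operations
are defined in Section~\ref{s:op}. They are local, and extend the true and
false twins used in~\cite{bm} to build distance-hereditary graphs. For
$\ell\ge7$ we obtain a different description of a known class, and the proof
does not use~\cite{source,joint}. For $\ell=4$ we show that the theorem
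fails, and we give no description.

The lengths $5$ and $6$ are special because a vertex can be adjacent to a
whole hole in a graph with no clique cutset and no universal vertex. To see
this, take the pyramid of $\CC_5$ or the prism of $\CC_6$, and add a vertex
complete to two of its three paths. (The first example is a 5-basket in the
sense of~\cite{penev2}.) Section~\ref{s:hub} treats such vertices, and
Section~\ref{s:nohub} treats graphs without them. Both rely on
Lemma~\ref{l:conn}: in the absence of clique cutsets, deleting a vertex and
its neighbors never disconnects the graph.

\section{Definitions and notation}

Graphs are finite, simple and non-empty. Paths are induced, and we identify
a set of vertices with the subgraph it induces. A path \emph{through} $Z$ is
a path with interior in $Z$. When a hole is written as a sequence of
vertices and paths, each path is traversed in the suitable direction.

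We write $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$,
and $N[Z]=Z\cup N(Z)$. Two disjoint sets are \emph{complete} to each other if
all edges between them are present, and \emph{anticomplete} if none is. Two
sets are \emph{nested} if one includes the other. A \emph{clique cutset} is a
possibly empty clique whose deletion leaves a disconnected graph. A vertex is
\emph{universal} if it is adjacent to all others. A \emph{hub of} a hole is a
vertex complete to it, and a \emph{hub} is a hub of some hole.

A vertex $v$ \emph{dominates} a vertex $u\ne v$ if $N[u]\subseteq N[v]$, and
they are \emph{twins} if equality holds. No hole contains two vertices one
of which dominates the other. For a vertex $v$ of $G$ we set
\[
D_v=V(G)\sm N[v],\qquad S_v=N(D_v),\qquad W_v=N(v)\sm S_v .
\]
So $W_v$ is the set of vertices dominated by $v$.

A set is \emph{two-sided} if it can be partitioned into $U,X,Y$, where $X$ and
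$Y$ are non-empty cliques anticomplete to each other, and $U$ is a possibly
empty clique complete to $X\cup Y$. We call $X,Y$ the \emph{sides} and $U$
the \emph{center}. They are determined by the set. A subset of a two-sided
set is a clique or is two-sided.

\section{Holes and three-path configurations}

From here on $\ell\ge5$. In this section $G\in\CC_\ell$. The common neighbors
of two non-adjacent vertices of $G$ form a clique. We call this the
\emph{$C_4$ rule}. The next lemma is well known, see~\cite{cook}.

\begin{lemma}\label{l:att}
A vertex $v$ outside a hole $C$ is a hub of $C$, or has at most three
neighbors in $C$, and they are consecutive.
\end{lemma}

\begin{proof}
If $N(v)\cap C$ is neither $C$ nor a clique, some subpath of $C$ forms a hole
with $v$. It has length $\ell-2$, and $v$ is adjacent to the remaining vertex
of $C$ by the $C_4$ rule.
\end{proof}

We say that $v$ \emph{can replace} $c\in C$ if $v=c$, or if $N(v)\cap C$
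consists of $c$ and its two neighbors in $C$. The replacement gives a hole,
and by Lemma~\ref{l:att} it has the same hubs as $C$.

A \emph{three-path configuration}, or \emph{3PC}, consists of three paths,
any two of which induce a hole, such that at each extremity the three paths
either end in one vertex, an \emph{apex}, or end in the three vertices of a
triangle. It is a \emph{theta}, \emph{pyramid} or \emph{prism} when it has
two, one or no apexes. In $G$, its paths then all have length $\ell/2$,
$(\ell-1)/2$ or $\ell/2-1$ respectively.

View a hole $C$ as a circle of length $\ell$. The \emph{position} of a vertex
$v\notin C$ with one, two or three neighbors in $C$ is the midpoint of the
path $N(v)\cap C$. An \emph{ear} of $C$ is a path $q_0\dots q_j$ disjoint from
$C$, with interior anticomplete to $C$, such that $N(q_0)\cap C$ and
$N(q_j)\cap C$ are non-empty and disjoint, and their union is not a clique.

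\begin{lemma}\label{l:ear}
The ends of an ear $q_0\dots q_j$ of $C$ have antipodal positions. If $q_0$
has at most two neighbors in $C$, then $C$ and the ear form a 3PC, after
deleting the middle neighbor of $q_j$ if it has three.
\end{lemma}

\begin{proof}
The ear forms a hole with each of the two arcs of $C$ between $N(q_0)$ and
$N(q_j)$. So these arcs have equal lengths, and both statements follow.
\end{proof}

\begin{theorem}[\cite{wolk}]\label{th:wolk}
A connected graph with no induced $P_4$ or $C_4$ has a universal vertex.
\end{theorem}

\section{Shadows and copies}\label{s:op}

\paragraph{Adding a shadow.} Choose a vertex $v$ and a set $A$ with
$v\in A\subseteq N[v]$ such that, for every $c\in N[v]\sm A$, the vertices of
$A$ that do not dominate $c$ form a clique. Add a new vertex with
neighborhood $A$.

\paragraph{Copying a path.} Choose a path $P$ on $h\ge2$ vertices, and let $U$
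be the set of vertices complete to $P$. Each vertex of $N(P)\sm U$ must have
exactly one neighbor in $P$, and this neighbor must be an end. For an end $e$,
let $A_e=N(e)\sm(P\cup U)$. Declare each end \emph{true} or \emph{false}. The
number of false ends must be $\ell-2h$.
\begin{itemize}[itemsep=0pt]
\item If $e$ is true, set $B_e=A_e\cup\{e\}$.
\item If $e$ is false, $A_e\cup U$ must be a clique. Choose
  $B_e\subseteq A_e$ such that every vertex of $B_e$ dominates every vertex
  of $A_e\sm B_e$.
\end{itemize}
Add a disjoint copy $\tilde P$ of $P$, make it complete to $U$, and for each
end $e$ make its copy $\tilde e$ complete to $B_e$.

\medskip
A twin is a shadow. Shadows play the role of the rings and blowups
of~\cite{bpv,source}, and copies play the role of the principal paths of
templates. One copy turns a suitable path into $C_\ell$, and a second one
gives a 3PC.

\begin{lemma}\label{l:safe}
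If $G$ is obtained from $G'\in\CC_\ell$ by adding a shadow or copying a path,
then $G\in\CC_\ell$.
\end{lemma}

\begin{proof}
Let $C$ be a hole containing a new shadow $u$. Then $v\notin C$. Each vertex
of $N[v]\sm A$ is dominated by a neighbor of $u$ in $C$, so it is not in $C$.
Hence substituting $v$ for $u$ gives a hole of $G'$ of the same length.

Now let $C$ be a hole meeting a new copy $\tilde P$. Note that $U$ is a clique,
by the $C_4$ rule if $h\ge3$, and because some end is false if $h=2$. Call a
vertex of $P$ or $\tilde P$ \emph{tight} if it is interior or a false end.
A hole containing a tight vertex contains its neighbors along its path, and
no vertex of $U$. So each of $C\cap P$ and $C\cap\tilde P$ is the whole path or
consists of true ends.

Suppose $C\cap P=\emptyset$. If $C$ contains a false end $\tilde e$, it meets
$B_e$, so it avoids $A_e\sm B_e$. Hence substituting the originals for the
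copies gives a hole of $G'$ of the same length.

Suppose $C$ meets $P$. If $C$ contains a true end and its copy, it contains
their neighbors along $P$ and $\tilde P$, because no other vertex
distinguishes them. These neighbors are tight, so $C\supseteq P\cup\tilde P$.
It follows that either $C\supseteq P\cup\tilde P$, or $C\cap(P\cup\tilde P)$
consists of one true end and the copy of the other true end. In the first
case $C$ has exactly one more vertex for each false end, so it has length
$\ell$. In the second case $h\ge3$, and we again substitute the original for
the copy.
\end{proof}

\section{Irreducible graphs}

A graph of $\CC_\ell$ is \emph{irreducible} if it has no universal vertex and
no clique cutset, and cannot be obtained from a smaller graph by adding a
shadow or copying a path. Our goal is to show that there is no such graph.
Until the end of Section~\ref{s:nohub}, $G$ is irreducible. So $G$ has no
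twins, and $N(Z)$ is not a clique whenever $Z\ne\emptyset$ and
$N[Z]\ne V(G)$.

\subsection{Short sets and long paths}

A non-empty connected set $Z$ is \emph{short} if $N[Z]\ne V(G)$ and every path
through $Z$ between non-adjacent vertices of $N(Z)$ has length $2$. A
\emph{top} of $Z$ is a vertex of $Z$ complete to $N(Z)$.

\begin{lemma}\label{l:short}
Let $Z$ be short and $S=N(Z)$.
\begin{enumerate}
\item If $S\subseteq N[v]$, then $Z\subseteq N[v]$. In particular, a top
  dominates all other vertices of $Z$.
\item If $Z$ has no top, then $\ell=5$ and $S$ is two-sided. Moreover its
  sides can be named $X,Y$ so that there is a hole $xmyy'm'$ with $x\in X$,
  $y,y'\in Y$, and $m,m'\in Z$ complete to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in Z$ let $S(z)=N(z)\cap S$, and let $M$ be the set of $z$ such that
$S(z)$ is not a clique. If two non-adjacent vertices of $S$ have neighbors in
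a connected subset of $Z$, they have a common neighbor there, and it is in
$M$. So $M\ne\emptyset$. If $zz'$ is an edge of $Z$, then $S(z)$ and $S(z')$
are nested, since otherwise we get a $C_4$ or a path of length $3$.

\begin{claim}\label{c:sh1}
If $K$ is a component of $Z\sm M$, then $N(K)\cap S$ is a clique complete to
$N(K)\cap M$.
\end{claim}
It is a clique because $K\cap M=\emptyset$. Suppose $s\in N(K)\cap S$ is
non-adjacent to $m\in N(K)\cap M$. By the $C_4$ rule, $s$ has a non-neighbor
$a\in S(m)$. Then $s$ and $a$ have no common neighbor in $K\cup\{m\}$, a
contradiction.\done

\begin{claim}\label{c:sh2}
Let $m,m'\in M$ be non-adjacent and lie in a connected subset of $Z$ in which
every $S(z)$ is included in $S(m)$ or in $S(m')$. Let $A=S(m)\sm S(m')$ and
$A'=S(m')\sm S(m)$. Then $\ell=5$, $A$ is complete to $A'$, and $S(m)$, $S(m')$
are two-sided with the same center and with sides $X,A$ and $X,A'$ for
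some~$X$.
\end{claim}
The set $S(m)\cap S(m')$ is a clique, so $A,A'\ne\emptyset$. Vertices $a\in A$
and $a'\in A'$ have no common neighbor in the connected subset, so they are
adjacent. By the $C_4$ rule, $A$ and $A'$ are cliques, and each vertex of
$S(m)\cap S(m')$ is complete or anticomplete to $A\cup A'$. The set $X$ of
anticomplete ones is non-empty since $m\in M$. For $x\in X$, $xmaa'm'$ is a
hole.\done

Let $K$ be a component of $Z\sm M$. By~(\ref{c:sh1}), two non-adjacent
vertices $m,m'$ of $N(K)$ lie in $M$, and~(\ref{c:sh2}) gives $\ell=5$ and a
path $maa'm'$ with interior anticomplete to $K$. So $K$ is short. If
$S\subseteq N[v]$, then $M\subseteq N[v]$ by the $C_4$ rule, so
$N(K)\subseteq N[v]$. Now~(a) follows by induction on $|Z|$.

In each component of $M$ choose a \emph{leader} $t$ with $S(t)$ maximal. Then
$S(z)\subseteq S(t)$ throughout the component. Indeed, suppose this holds for
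$z$, and let $z'\in M$ be adjacent to $z$. If $S(z')\not\subseteq S(z)$, then
$z'$ and $t$ are both complete to $S(z)$, so they are equal or adjacent, and
$S(z')\subseteq S(t)$. With~(\ref{c:sh1}), it follows that every vertex and
every non-edge of $S$ lies in $S(t)$ for some leader $t$.

Suppose $Z$ has no top, so there are at least two leaders. Two leaders are
\emph{linked} if their components have neighbors in one component of $Z\sm M$.
Links connect all leaders, and~(\ref{c:sh2}) applies to linked leaders. Suppose
$S(t)$ has sides $X,A$, and $t$ is linked to $t'$ with sides $X,A'$ and to
$t''$ with sides $X',A$. Pick $x,a,a',x'$ in $X,A,A',X'$. Then $xt'a'at''x'$
is a hole of length $6$, or $xt'a'x'$ is a hole of length $4$. Hence all the
sets $S(t)$ share their center and one side $X$. The union $Y$ of their other
sides is a clique, because every non-edge of $S$ lies in some $S(t)$. This
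gives~(b).
\end{proof}

\begin{lemma}\label{l:conn}
For every vertex $v$, the set $D_v$ is connected. The set $W_v\cup\{v\}$ and
the components of $W_v$ are short.
\end{lemma}

\begin{proof}
Let $D$ be a component of $D_v$. Because of $v$, paths through $D$ between
non-adjacent vertices of $N(D)$ have length $\ell-2$. So every component of
$G\sm N[D]$ is short, and lies in $N[v]$ by Lemma~\ref{l:short}(a). Hence
$D=D_v$, and the same paths give the second statement.
\end{proof}

So any two non-adjacent vertices of $S_v$ are joined by a path through $D_v$.
We call such paths \emph{long}. They have length $\ell-2$ and form holes with
$v$. Note also that the neighbors in $S_v$ of a vertex of $D_v$ form a clique.

\begin{lemma}\label{l:long}
Let $t_0\dots t_j$ be a path in $N(v)$ with $j\ge3$ and $t_0,t_j\in S_v$, and
let $t_0q\dots q't_j$ be a long path. The only possible edges between their
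interiors are $t_1q$ and $t_{j-1}q'$, and exactly $j-2$ of these two are
present. In particular $j\le4$, and at least $j-2$ of $t_1,t_{j-1}$ are in
$S_v$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:att} to each interior $t_i$ and the hole formed by $v$ and
the long path. This shows that no other edge is possible. If $i$ of the two
edges are present, the two paths contain a hole of length $j+\ell-2-i$.
\end{proof}

\subsection{Bars}

A \emph{bar} is a path $P$, possibly with one vertex, such that $N(P)$ is
two-sided, its center is complete to $P$, the vertices of one side are adjacent
in $P$ only to the first vertex, and those of the other side only to the last.
We speak of the center and sides of $P$. A hole that meets a bar contains it.

\begin{lemma}\label{l:shadow}
If $S_v$ is two-sided and $v$ is not a hub, then $W_v=\emptyset$, so $v$ is a
bar.
\end{lemma}

\begin{proof}
Take a counterexample $v$ of minimum degree, and let $X,Y$ be the sides of
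$S_v$. Let $Z$ be a component of $W_v$. Since $N(v)$ contains no hole, $Z$ has
a top $u$ by Lemma~\ref{l:short}(b). The vertex $u$ is not a hub, and
$S_u\subseteq S_v\cup\{v\}$ is two-sided. By minimality $Z=\{u\}$, and $u$ has
neighbors in $X$ and in $Y$. Two such components would lie on a hole in $N(v)$,
so $W_v=\{u\}$.

Let $x\in X\cap N(u)$ and $c\in X\sm N(u)$. If $c$ has a neighbor in $D_x$, take
a shortest path from $c$ to $Y\cap N(u)$ through $D_x$. With $u$ and $x$ it
forms a hole in which $v$ has four neighbors, a contradiction. So $x$ dominates
$c$, and the neighbors of $u$ that do not dominate $c$ lie in the clique
$N(u)\sm X$. The same holds for $Y$. Hence $u$ is a shadow, a contradiction.
\end{proof}

Let $P,P'$ be bars with sides $X,Y$ and $X',Y'$. They are \emph{parallel} if:
\begin{itemize}[itemsep=0pt]
\item they are anticomplete, with the same center and the same number $p$ of
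  vertices;
\item $X\cup X'$ and $Y\cup Y'$ are cliques anticomplete to each other;
\item $X$ is included in or disjoint from $X'$, and $Y$ is included in or
  disjoint from $Y'$.
\end{itemize}
A \emph{diagonal} is a path from $X'\sm X$ to $Y\sm Y'$ whose interior is
anticomplete to $P\cup P'\cup X\cup Y'$, or such a path with the roles of $P$
and $P'$ exchanged. Its interior has $\ell-p-3$ vertices.

\begin{lemma}\label{l:diag}
Parallel bars have a diagonal. In particular $X\ne X'$, and the inclusions
$X\subseteq X'$ and $Y\subseteq Y'$ do not both hold.
\end{lemma}

\begin{proof}
Suppose that $x\in X$, and that $c\in X'\sm X$ has a neighbor outside
$N[x]\cup P'$. The set $D_x$ is connected, and the neighbors of $P\cup P'$ in
it form the clique $Y\cup Y'$. So there is a path from $c$ to $Y$ through
$D_x\sm(P\cup P')$. Let $cQy$ be a shortest one. Then $xcQyP$ is a hole, so
$|Q|=\ell-p-3$. If a vertex of $Y'$ were in $Q\cup\{y\}$ or had a neighbor in
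$Q$, we would get a hole of length less than $\ell$ containing $P'$. Likewise,
using $P$, no vertex of $X$ has a neighbor in $Q$. So $cQy$ is a diagonal.

We may therefore assume that this situation does not occur, even after
exchanging the two bars or the two sides. If $X\subseteq X'$, every vertex of
$X$ then dominates every vertex of $X'\sm X$, and we call this end false. If
$X\cap X'=\emptyset$, all vertices of $X\cup X'$ are twins in $G\sm(P\cup P')$.
As $G$ has no twins, $|X|=|X'|=1$. In this case we append $X$ to $P$ and $X'$
to $P'$, and call this end true. Do the same with $Y$ and $Y'$.

Let the extended paths have $h$ vertices each. They form a hole with one more
vertex for each false end, so there are $\ell-2h$ false ends. If both ends are
true, a common neighbor of the two ends of an extended path is in the center,
since otherwise we get a hole of length $h+1<\ell$. Hence the extension of $P$
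is a copy of the extension of $P'$, a contradiction.
\end{proof}

\section{Irreducible graphs that contain a hub}\label{s:hub}

This section proves the following.

\begin{lemma}\label{l:nohub}
$G$ has no hub.
\end{lemma}

\subsection{Lengths other than five}

\begin{lemma}\label{l:stable}
If $f$ is a hub and $W_f$ contains no hub, then there is a hole
$C\subseteq N(f)$ such that $C\cap W_f$ is stable. Moreover $\ell\le6$.
\end{lemma}

\begin{proof}
If a component of $W_f$ has no top, Lemma~\ref{l:short}(b) gives $C$. Otherwise
any hole in $N(f)$ will do, because a top is a hub of every hole with two
vertices in its component. Now two vertices at distance $2$ along $C$ are in
$S_f$, and Lemma~\ref{l:long} applied to the longer arc between them gives
$\ell\le6$.
\end{proof}

\begin{lemma}\label{l:six}
If $G$ has a hub, then $\ell=5$.
\end{lemma}

\begin{proof}
Let $f$ be a hub of minimum degree. Then $W_f$ contains no hub. Let $C$ be as
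in Lemma~\ref{l:stable}, and suppose $\ell=6$, say $C=c_1\dots c_6$.

Suppose first that $C\subseteq S_f$. Take a long path $c_1p_1p_2p_3c_3$. By
Lemma~\ref{l:long}, $p_1c_6$ and $p_3c_4$ are edges. So $c_2$ is non-adjacent
to $p_1$, and hence to $p_2$ and $p_3$ by Lemma~\ref{l:att}. The neighborhoods
of $p_1,p_2,p_3$ in $C$ are thus $\{c_6,c_1\}$, $\emptyset$, $\{c_3,c_4\}$.
Similarly $D_f$ contains a path $q_1q_2q_3$ with neighborhoods $\{c_1,c_2\}$,
$\emptyset$, $\{c_4,c_5\}$. Since $c_1p_1p_2p_3c_4q_3q_2q_1$ is not a hole,
the $p_i$ and $q_i$ form a connected set. So some long path from $c_6$ to $c_2$
starts with $c_6p_1$. As $p_1c_5$ is not an edge, $c_6c_5c_4c_3c_2$ contradicts
Lemma~\ref{l:long}.

So we may assume $c_2\in W_f$, and then $c_1,c_3\in S_f$. By
Lemma~\ref{l:long}, $c_i,c_{i+2}\in S_f$ implies $c_{i+3},c_{i+5}\in S_f$.
Hence $c_4,c_6\in S_f$ and $c_5\in W_f$. Write $C=xmyy'm'x'$ with
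$m,m'\in W_f$. After two replacements, $m$ and $m'$ are tops of their components
of $W_f$. Let $U$ be the set of hubs of $C$.

Every neighbor $s\in S_f\sm U$ of $m$ is adjacent to $x'$ or $y'$. Otherwise $s$
is non-adjacent to $m'$, and $sxx'm'y'$ or $smxx'm'y'$ contradicts
Lemma~\ref{l:long}. So $s$ can replace $x$ or $y$, and similarly for the
neighbors of $m'$. Let $X,Y,Y',X'$ be the sets of vertices of $S_f$ that can
replace $x,y,y',x'$. By the $C_4$ rule they are cliques complete to $U$. The
statement just proved also holds after one replacement. This shows that
$X\cup X'$ and $Y\cup Y'$ are cliques anticomplete to each other.

By Lemma~\ref{l:shadow}, $m$ and $m'$ are parallel bars. By Lemma~\ref{l:diag},
up to symmetry and replacements, they have a diagonal $x'zz'y$. The vertex $f$
has four neighbors in the hole $xx'zz'ym$, so $z,z'\in N(f)$.
Lemma~\ref{l:long} applied to $zz'ymx$ and $z'zx'm'y'$ gives $z,z'\notin S_f$.
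Now $x'zz'y$ contradicts that lemma.
\end{proof}

\subsection{Standard holes}

In the rest of this section $\ell=5$. A hole $xmyy'm'$ is \emph{standard for
$f$} if it lies in $N(f)$ and $x,y,y'\in S_f$. We call $x$ its \emph{apex} and
$m,m'$ its \emph{legs}.

\begin{lemma}\label{l:std}
No hole in $N(f)$ has four vertices in $S_f$. Hence the legs of a hole standard
for $f$ lie in $W_f$, and if $f$ is a hub then some hole is standard for a
vertex of $W_f\cup\{f\}$.
\end{lemma}

\begin{proof}
Let $C=c_1\dots c_5\subseteq N(f)$. Call $c_i$ a \emph{tip} if $D_f$ has an edge
$de$ with $N(d)\cap C=\{c_i\}$ and $N(e)\cap C=\{c_{i+2},c_{i+3}\}$.

If $c_1,c_3\in S_f$, one of them is a tip. Indeed, take a long path $c_1dec_3$.
By Lemma~\ref{l:long} for $c_1c_5c_4c_3$, up to symmetry $ec_4$ is an edge and
$dc_5$ is not. The same lemma for $c_1c_2c_3c_4$ shows that $dc_2$ is not an
edge.

They are not both tips. Otherwise let $de$ and $d'e'$ be the corresponding
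edges. The cycle $c_1dec_3d'e'$ has a chord. It is not $ee'$, because of
$ec_4c_5e'$. It is not $de'$, since the long path $c_5e'dec_3$ would have
length $4$, and symmetrically it is not $d'e$. So it is $dd'$, and $dd'c_3e$ is
a $C_4$.

If $C\subseteq S_f$, tips and non-tips therefore properly $2$-color the
complement of $C$, an odd cycle. If $C\sm S_f=\{c_2\}$, then $c_4$ and $c_5$ are
not tips, so $c_1$ and $c_3$ both are. Both cases are impossible. For the last
statement, apply Lemma~\ref{l:stable} to a hub of minimum degree in
$W_f\cup\{f\}$.
\end{proof}

Let $xmyy'm'$ be standard for $f$, with set of hubs $U$. Split the neighbors of
$m$ in $S_f\sm U$ into the set $Y_m$ of those adjacent to $y'$ and the set $X_m$
of the others. Define $Y_{m'}$ and $X_{m'}$ in the same way, using $m'$ and $y$.

\begin{lemma}\label{l:pair}
The sets $Y_m,Y_{m'}$ are disjoint, and their union is a clique anticomplete to
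$X_m\cup X_{m'}$. The sets $X_m,X_{m'}$ are nested. All four sets are complete
to $U$. If $X_m$ is not a clique, then some hole with apex $m$ is standard
for~$x$.
\end{lemma}

\begin{proof}
Vertices $y_1\in Y_m$ and $y_2\in Y_{m'}$ can replace $y$ and $y'$ respectively.
So they are distinct, and they are adjacent since otherwise $y_1mxm'y_2$
contradicts Lemma~\ref{l:long}. By the $C_4$ rule, $Y_m\cup Y_{m'}\cup U$ is a
clique.

Let $s\in X_m$. We show that $s\in N[x]$, and that $s$ is non-adjacent to $y$ and
complete to $U$. If $s$ is adjacent to $m'$, it can replace $x$, and this is
clear. Suppose it is not, and take a long path $sqq'y'$. We use
Lemma~\ref{l:long} three times. Because of $smxm'y'$, $sx$ is an edge. Because of
$sxm'y'$, $xq$ is an edge. Because of $xmyy'$ and the long path $xqq'y'$, $y$ is
adjacent to $q'$ and not to $q$. So $sy$ is not an edge, by the $C_4$ rule. If
$u\in U$ is non-adjacent to $s$, the $C_4$ rule shows that it is non-adjacent to
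$q$, and then to $q'$. So $umsqq'y'$ is a hole of length $6$, a contradiction.

By replacing $y$ we see that $X_m$ is anticomplete to $Y_m$, and hence to $Y_{m'}$
by the $C_4$ rule. The same holds for $X_{m'}$. If $s\in X_m\sm X_{m'}$ and
$s'\in X_{m'}\sm X_m$, then $smyy'm's'$ is a hole of length $6$ or contradicts
Lemma~\ref{l:long}. So the two sets are nested.

Finally let $s,s'\in X_m$ be non-adjacent. Neither can replace $x$, because the
other would be adjacent to the new apex. So there are long paths $sqq'y'$ and
$s'pp'y'$, with $x$ adjacent to $s,s',q,p$. Since $msqq'y'p'ps'$ is not a hole,
$\{q,q',p,p'\}$ is connected. A path from $s$ to $s'$ through this set has length
$3$, so $qp$ is an edge. Now $msqps'$ is a hole in $N(x)$, and $m,q,p\in S_x$
because of $y,q',p'$.
\end{proof}

A \emph{pocket} is a short set $Z$ with $|Z|\ge2$ such that $N(Z)$ is two-sided
and each vertex of its sides has a neighbor outside $N[Z]$. The \emph{center} of
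the pocket is that of $N(Z)$. It is complete to $Z$ by Lemma~\ref{l:short}(a).
Since $G$ has no twins, a vertex dominated by a vertex of $Z$ is in $Z$.

\begin{lemma}\label{l:step}
Let $C$ be standard for $f$, with apex $x$ and set of hubs $U$. One of the
following holds:
\begin{enumerate}
\item $C$ is standard, with apex $x$, for a vertex of $W_f$;
\item some hole with apex in $W_f$ is standard for $x$;
\item the center of some pocket includes $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Then $U\cap W_f=\emptyset$, since $D_f\subseteq D_g$ for
$g\in W_f$. Call a hole \emph{admissible} if it is standard for $f$ and its set
of hubs is $U$. Call a vertex \emph{clean} if it forms a component of $W_f$ by
itself and is a bar with center $U$.

\begin{claim}\label{c:st1}
Let $n$ be a leg of an admissible hole and $Z$ its component in $W_f$. Then $Z$
has a top $t$, and $t$ can replace $n$. If $X_t$ is a clique, then $n$ is clean.
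\end{claim}
If $N(Z)$ is two-sided, its sides lie in $S_f$ and its center includes $U$, so
$|Z|=1$ because~(c) fails. By Lemma~\ref{l:short}(b), $Z$ therefore always has a
top $t$. It can replace $n$ since $t\notin U$. If $X_t$ is a clique, then
$N(Z)=U\cup X_t\cup Y_t$ is two-sided by Lemma~\ref{l:pair}.\done

Call an admissible hole \emph{clean} if its legs are clean. Since~(b) fails,
Lemma~\ref{l:pair} and~(\ref{c:st1}) show that $C$ is clean.

\begin{claim}\label{c:st2}
Let $x_0myy'm'$ be clean, with $X_m\subseteq X_{m'}$. There is a clean vertex $n$
with a side $X_n\subseteq X_{m'}\sm X_m$ and a side $Y_n$ complete to $Y_{m'}$, and
a clean hole with legs $m,n$ and apex in $Y_m$.
\end{claim}
The bars $m,m'$ are parallel, so they have a diagonal $cny_1$ with
$c\in X_{m'}\sm X_m$ and $y_1\in Y_m$. By the $C_4$ rule, $n$ is complete to $U$.
So the holes $cny_1y'm'$ and $y_1mx_0cn$ are admissible, with apexes $c$ and $y_1$.
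The top $t$ given by~(\ref{c:st1}) can replace $n$ in both. The second hole shows
that $t$ is non-adjacent to $x_0$. So Lemma~\ref{l:pair} for the first hole gives
$X_t\subseteq X_{m'}$, and $n$ is clean by~(\ref{c:st1}).\done

Choose a clean hole as in~(\ref{c:st2}) with $|X_{m'}|$ minimum, and take $n$ as
there. By Lemma~\ref{l:pair}, the legs $m,n$ of the new clean hole can be named
$a,b$ with $Y_a\subseteq Y_b$. Here $X_a$ and $X_b$ are disjoint non-empty subsets
of $X_{m'}$. Apply~(\ref{c:st2}) to this hole, in which the letters $X$ and $Y$
have exchanged roles. We get a clean vertex $n'$ with a side
$Y_{n'}\subseteq Y_b\sm Y_a$ and a side $X_{n'}$ disjoint from $X_b$, and a clean hole
with legs $a,n'$ and apex $x_1\in X_a$.

For $c'\in Y_{n'}$, the hole $x_1n'c'y'm'$ is admissible, so $X_{n'}$ and $X_{m'}$
are nested. Hence $X_a$ and $X_{n'}$ both lie in $X_{m'}\sm X_b$. The clean hole
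with legs $a,n'$ contradicts the minimality of $|X_{m'}|$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Lemma~\ref{l:nohub}]
\setcounter{claim}{0}
Suppose $G$ has a hub. Then $\ell=5$, and some hole is standard for some vertex
$f$. Define the \emph{weight} of this pair as the sum of the degrees of $f$ and
of the apex. Outcomes~(a) and~(b) of Lemma~\ref{l:step} give pairs of smaller
weight, so $G$ has a pocket. Choose a pocket $Z$ whose center $U$ is as large as
possible, and subject to this with $|Z|$ minimum. Every hole in $N[Z]$ is complete
to $U$.

\begin{claim}\label{c:h1}
There is no hole complete to $U$, with apex $x$, that is standard for a vertex
$f\notin U$ such that $f\in Z$ or $x\in Z$.
\end{claim}
Take such a pair of minimum weight and apply Lemma~\ref{l:step}. Outcome~(c) gives
a pocket with a larger center. In outcome~(a), let $g\in W_f$ be the new vertex.
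If $f\in Z$ then $g\in Z$. Otherwise $f$ is in a side of $N(Z)$, so it dominates
no vertex of $U$. In both cases $g\notin U$, and minimality is contradicted.

In outcome~(b), let $C'$ be the new hole and $n$ its apex. Note that $x\notin U$.
If $x\in Z$, then $C'\subseteq N[Z]$. Otherwise $f,n\in Z$ and $x$ is in a side of
$N(Z)$. The legs of $C'$ are then non-adjacent neighbors of $x$ in $N[Z]$, so one
of them is in $Z$, and each vertex of $U$ has four neighbors in $C'$. In both cases
$C'$ is complete to $U$, and minimality is contradicted.\done

By~(\ref{c:h1}) and Lemma~\ref{l:std}, no vertex of $Z$ is a hub. So $Z$ has no
top, by Lemma~\ref{l:shadow}. Name the sides $X,Y$ as in Lemma~\ref{l:short}(b).
Choose non-adjacent $m,m'\in Z$, complete to $X$ and with respective neighbors
$y,y'\in Y$, such that the clique $K=N(m)\cap N(m')$ is as large as possible. For
$x\in X$, $xmyy'm'$ is a hole, and $U\cup X\subseteq K\subseteq U\cup X\cup Z$.
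Also $K\sm U$ is anticomplete to $Y$. Indeed, by the $C_4$ rule a vertex of
$K\cap Z$ with a neighbor in $Y$ would have one in $Y\cap N(m)$, and so be a hub.

\begin{claim}\label{c:h2}
The vertices $m,m'$ lie in different components of $Z\sm K$.
\end{claim}
Otherwise let $L$ be a path from $m$ to $m'$ in $Z\sm K$. It has length at least
$3$. Let $z$ be its last vertex adjacent to $y$, and $z'$ its first vertex
adjacent to $y'$. As $Z$ is short, $z$ and $z'$ are complete to $X$. So
$z\in N[m]$ and $z'\in N[m']$ by the $C_4$ rule. The subpath of $L$ from $z$ to
$z'$ forms a hole with $y,y'$, so it is $zcz'$ for some $c\notin K$.

By the choice of $K$, up to symmetry some $d\in K$ is non-adjacent to $z$. Then
$z\ne m$. The vertex $d$ is non-adjacent to $c$ by the $C_4$ rule, and adjacent to
$z'$ since otherwise $dmzcz'm'$ is a hole of length $6$. So $z'dmzc$ is a hole in
$N[Z]$. For $x\in X$ it is standard for $x$ with apex $z'$, contrary
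to~(\ref{c:h1}).\done

Let $Z_1$ be the component of $Z\sm K$ containing $m$. If $y'\in N(Z_1)$, then $y'$
and $x\in X$ have a common neighbor in $Z_1$, which is adjacent to $m'$, contrary
to~(\ref{c:h2}). So $Z_1$ is anticomplete to $\{m',y'\}$. The set $N(Z_1)$ is
two-sided, with center $U$, a side $K\sm U$ and a side in $Y\sm N(m')$. Any path
between the sides through $Z_1$ forms a hole with $m'y'$, so $Z_1$ is short. If
$|Z_1|\ge2$, it is a pocket that contradicts the choice of $Z$. So $m$ is a bar,
and likewise so is $m'$. They are parallel and share the side $K\sm U$, contrary
to Lemma~\ref{l:diag}.
\end{proof}

\section{Irreducible graphs with no hub}\label{s:nohub}

We now know that $G$ has no hub, and we derive a contradiction.

\subsection{Technical lemmas}

\begin{lemma}\label{l:p4}
No set $S_v$ contains a path on four vertices.
\end{lemma}

\begin{proof}
Let $s_1s_2s_3s_4$ be such a path, let $h=\ell-3$, and let $s_1p_1\dots p_hs_4$ be a
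long path with interior $P$. By Lemma~\ref{l:long}, we may assume that $s_2p_1$ is
the only edge between $\{s_2,s_3\}$ and $P$. Let $Q=q_1q_2\dots$ be a shortest path
in $D_v$ from a neighbor of $s_3$ to a vertex with a neighbor in $P$.

A long path from $s_3$ to $s_1$ has no interior vertex adjacent to $s_2$, since
$s_2$ is not a hub. So it avoids $p_1$. Hence $s_1$ has a neighbor in $Q$, the
first one is $q_h$, and $s_2$ is anticomplete to $q_1\dots q_h$. By
Lemma~\ref{l:att}, the only possible neighbor of $s_4$ in $q_1\dots q_h$ is $q_1$.

If $q_h$ has no neighbor in $P$, some hole contains $P$, $q_1\dots q_h$, $s_1$ and
$s_4$, and has length at least $2h+2>\ell$. So by Lemma~\ref{l:att}, the neighbors
of $q_h$ in $P$ are $p_1$ and possibly $p_2$. If $q_hp_2$ is an edge, the long path
$s_1q_hp_2\dots p_hs_4$ contradicts Lemma~\ref{l:long}. If $s_4q_1$ is an edge, the
long path $s_2p_1q_h\dots q_1s_4$ has length $\ell-1$. So
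$s_3q_1\dots q_hp_1\dots p_hs_4$ is a hole of length $2h+2$, a contradiction.
\end{proof}

Let $H$ be the set of vertices dominated by no vertex, and write
$N_H(Z)=N(Z)\cap H$. For each vertex $z$ fix $z^*\in H$ equal to $z$ or dominating
it. Since there is no hub, $z^*$ can replace $z$ in any hole, and hence in any 3PC.
Replacing all vertices in turn \emph{lifts} the hole or 3PC to $H$. In particular,
the neighbors of $z$ along a hole are in $S_{z^*}$. The \emph{directions} of
$v\in H$ are the components of $S_v$. Note that $N_H(v)\subseteq S_v$, and that
$z\in S_v$ is in the same direction as $z^*$.

\begin{lemma}\label{l:lift}
\begin{enumerate}
\item Each $v\in H$ has at least two directions. Each direction has a universal
  vertex that lies in $H$, so it meets $H$ in a component of $N_H(v)$.
\item A bar $P$ of the graph $H$ with empty center is a bar of $G$ with empty
  center. Its vertices dominate no vertex. Each $z\in N(P)$ is in the same side as
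  $z^*$, and lies on a hole containing $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:p4} and Theorem~\ref{th:wolk}, each direction has a universal
vertex $u$, and we may take $u=u^*$. If $S_v\subseteq N[u]$, then $u$ dominates $v$
by Lemma~\ref{l:short}(a) applied to $W_v\cup\{v\}$. This gives~(a).

Let $v\in P$, so that $N_H(v)$ consists of two cliques anticomplete to each other.
Non-adjacent $z_1,z_2\in S_v$ lie on a hole, so $z_1^*,z_2^*$ are distinct and
non-adjacent. Hence both directions of $v$ are cliques, and $W_v=\emptyset$ by
Lemma~\ref{l:shadow}. For a neighbor $z\notin H$ of $v$ we thus have
$z^*\in N_H(v)\sm P$. So $N(P)$ is the union of the two directions that include the
sides of $P$ in $H$. They are anticomplete because their images under
$z\mapsto z^*$ are. The holes come from Lemma~\ref{l:conn}.
\end{proof}

\begin{lemma}\label{l:ears}
Let $s\in H$.
\begin{enumerate}
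\item If $s\notin C$ has exactly one neighbor in a hole $C$, then $s$ is an end of
  an ear of $C$.
\item If $a,s\in S_c$ are non-adjacent, there is a hole $acsp\dots$ such that $c$
  and $p$ are in different directions of $s$.
\item If $s\notin C$ has exactly two neighbors in a hole $C$, then $s$ is an end of
  an ear of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c$ be the neighbor, and $c^-,c^+$ its neighbors in $C$. Take a shortest
path $sq_1\dots q_j$ with all $q_i$ in $D_c$ such that $q_j$ has a neighbor in
$C\sm N[c]$. It is an ear unless some $q_i$ with $i<j$ is adjacent to $c^+$, say.
For the first such vertex, $i=\ell-3$, and $q_i$ is non-adjacent to $c^-$. Then some
long path from $s$ to $c^-$ contains $q_1,\dots,q_{i+1}$, a contradiction.

(b) Take a hole $acsp'\dots$. If $c$ and $p'$ are in the same direction of $s$, pick
$p\in H$ in another one. By~(a) there is an ear from $p$. Its other end has
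position antipodal to $s$, so it is non-adjacent to $c$. The ear and the arc
starting with $sca$ form the required hole.

(c) Let $c,c^+$ be the neighbors, and take a hole $c^-csp\dots$ from~(b). The vertex
$c^+$ is non-adjacent to $c^-$ and $p$, so its only neighbors in this hole are $c$ and
$s$. Follow the hole from $s$ through $p$, up to the first vertex after $s$ with a
neighbor in $C$.
\end{proof}

\begin{lemma}\label{l:3pc}
Let $\Sigma\subseteq H$ be a 3PC with paths $P_1,P_2,P_3$, and let $s\in H\sm\Sigma$
have a neighbor in the interior of $P_1$. Then $N(s)\cap P_1$ consists of an end $e$
of $P_1$ and its neighbor. If $e$ is in a triangle of $\Sigma$, then $s$ is complete
to this triangle.
\end{lemma}

\begin{proof}
Suppose not. If $s$ has three neighbors in $P_1$, the outer two are in the same
direction of the middle one, and we take for $s$ a vertex of $H$ in another
direction instead. If $N(s)\cap P_1=\{c,e\}$, where $ee_2e_3$ is a triangle of
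$\Sigma$ and $se_3$ is not an edge, then $se_2$ is not an edge, since $cse_2e_3$ would
contradict Lemma~\ref{l:p4}. So by Lemma~\ref{l:att}, $N(s)\cap\Sigma$ is a vertex or
an edge of $P_1$, and contains no apex.

Let $C_{ij}=P_i\cup P_j$. Its \emph{poles} are its apexes and the midpoints of its
triangle edges. There are two, and they are antipodal. In $C_{12}$ and $C_{13}$, the
position of $s$ is at distance at least $1$ from both poles.

Follow an ear of $C_{12}$ from $s$ to the next vertex $q$ with a neighbor in
$\Sigma$, and call this path $Q$. If $q$ has a neighbor in $C_{1j}$, then $Q$ is an
ear of $C_{1j}$. The position of $q$ is then antipodal to that of $s$, so it lies on
$P_j$ at distance at least $1$ from both poles. In particular, $q$ has a neighbor in
the interior of $P_j$.

Suppose this happens for both $j=2$ and $j=3$. By Lemma~\ref{l:att}, the neighbors
of $q$ in $C_{23}$ are an apex and its two neighbors. So its position in $C_{12}$ is
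within $1/2$ of a pole, a contradiction.

By symmetry, $q$ therefore has no neighbor in $C_{13}$. Choose a pole nearest to $q$.
Its distance from the position of $s$ is at least $\ell/4$, hence at least $3/2$.
Extend $Q$ along $P_2$ towards this pole, starting from the closest neighbor of $q$,
until a vertex has a neighbor in $C_{13}$. We get an ear of $C_{13}$ whose last vertex
has a pole as its position. This pole is not antipodal to the position of $s$,
contrary to Lemma~\ref{l:ear}.
\end{proof}

\begin{lemma}\label{l:local}
Let $t\in H$.
\begin{enumerate}
\item If $t'$ is in a stable set of size $3$ of $N_H(t)$, then some 3PC in $H$ has
  apex $t$ and contains $t'$. Moreover $N_H(t')\sm N[t]$ is a clique.
\item If $tt_2t_3$ is a triangle of $H$, and $t'\in N_H(t)$ is not in the same direction
  of $t$ as $t_2$, then some 3PC in $H$ contains this triangle and $t'$. Moreover $t'$ is
  isolated in $N_H(t)$.
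\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a hole containing $t$, $t'$ and a second vertex of the stable set, and an
ear from the third. Lift the resulting 3PC. Let $e$ follow $t,t'$ on their path. By
Lemma~\ref{l:3pc}, if $N_H(t')\sm N[t]\ne\{e\}$, then $e$ is in a triangle $ee_2e_3$ and
this set is complete to $e_2$. The $C_4$ rule applies.

(b) By Lemma~\ref{l:ears}(b) there is a hole $t'tt_2p\dots$ in which $t_3$ has exactly
two neighbors. Add an ear from $t_3$ and lift. By Lemma~\ref{l:3pc}, a common neighbor
of $t$ and $t'$ in $H$ would be adjacent to $t_2$, and so join two directions of $t$.
\end{proof}

\subsection{Rungs}

Let $k=\lfloor(\ell-1)/2\rfloor$. A \emph{rung} is a bar $R=r_1\dots r_k$ of $H$ with
empty center such that, if $\ell$ is even, $r_k$ has only one neighbor $w$ in $H\sm R$.
By Lemma~\ref{l:lift}(b) it is a bar of $G$. We write $X_R$ and $Y_R$ for its sides in
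$G$ at $r_1$ and $r_k$. When $\ell$ is even, $w$ dominates all other vertices of $Y_R$.

\begin{lemma}\label{l:rung}
There is a rung.
\end{lemma}

\begin{proof}
Suppose $H$ has no triangle. If all its vertices have degree $2$ in $H$, take $k$
consecutive vertices of a hole. Otherwise $H$ contains a theta by
Lemma~\ref{l:local}(a), and by Lemma~\ref{l:3pc} the interior of any of its paths is a
rung.

So let $\Omega$ be a maximum clique of $H$, with $|\Omega|\ge3$, and choose $t\in\Omega$
with $|N_H(t)|$ minimum. By Lemmas~\ref{l:lift}(a) and~\ref{l:local}(b), $N_H(u)$ has an
isolated vertex for each $u\in\Omega$. Let $t'$ be one for $t$, and let
$u\in\Omega\sm\{t\}$. If $N_H(t)\sm N[u]\ne\{t'\}$, then $N_H(u)\sm N[t]$ is a clique by
Lemma~\ref{l:local}(a). It is therefore a single vertex, and $|N_H(u)|<|N_H(t)|$. So
$N_H(t)\sm N[u]=\{t'\}$ for every $u$, and the maximality of $\Omega$ gives
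$N_H(t)=(\Omega\sm\{t\})\cup\{t'\}$.

Take a 3PC as in Lemma~\ref{l:local}(b). Its path from $t$ is $r_1\dots r_ke$, with
$r_1=t$ and $r_2=t'$. By Lemma~\ref{l:3pc}, $r_2,\dots,r_{k-1}$ have degree $2$ in $H$.
Let $Y=N_H(r_k)\sm\{r_{k-1}\}$, which is anticomplete to $r_{k-1}$. If $\ell$ is even,
the 3PC is a prism, and $Y$ is a clique by Lemma~\ref{l:3pc} and the $C_4$ rule.

Suppose that $\ell$ is odd and $Y$ is not a clique, or that $\ell$ is even and
$|Y|\ge2$. Apply Lemma~\ref{l:local} to $r_k$ and $r_{k-1}$. We get a pyramid or prism in
$H$ with a path $r_k\dots r_1x_1$ ending in a triangle $x_1x_2x_3$, where $x_1\in\Omega$.
By Lemma~\ref{l:3pc}, $\Omega\sm\{t,x_1\}$ is complete to this triangle. So
$(\Omega\sm\{t\})\cup\{x_2,x_3\}$ is a larger clique, a contradiction.

Finally, $\Omega\sm\{t\}$ and $Y$ are anticomplete, since there is no hole shorter than
$\ell$. So $r_1\dots r_k$ is a rung.
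\end{proof}

\begin{lemma}\label{l:opp}
Let $C\subseteq H$ be a hole containing a rung $R$, and let $A=C\sm N[R]$.
\begin{enumerate}
\item If $\ell$ is odd, $A$ is a bar of $H$ with empty center, whose sides lie in $X_R$
  and $Y_R$.
\item If $\ell$ is even, let $b$ be the neighbor of $w$ in $A$. Then $A\sm\{b\}$ is a bar
  of $H$ with empty center, whose sides are $\{b\}$ and a subset of $X_R$. Moreover
  $N_H(b)\subseteq N[w]\cup A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C=xRyA$ with $x\in X_R$. Let $I$ be the closed arc of $C$ formed by $R$, extended to
the midpoint of $r_kw$ if $\ell$ is even. No end of an ear has its position in $I$.
Indeed, a vertex with such a position is in $Y_R\sm\{w\}$ with $\ell$ even, and its
neighbor on the ear would be adjacent to $w$.

Let $J$ be the arc antipodal to $I$. By Lemmas~\ref{l:ears} and~\ref{l:ear}, no vertex of
$H\sm C$ with one or two neighbors in $C$ has its position in $J$. The same follows for a
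vertex with three neighbors, since another direction of the middle one contains a vertex
of $H$ with a single neighbor and the same position.

One end of $J$ is the midpoint of the edge between $x$ and $A$. The other is the midpoint
of the edge between $y$ and $A$ if $\ell$ is odd, and is $b$ if $\ell$ is even. So a vertex
of $H\sm C$ with a neighbor in $A$ can replace $x$ or $y$, or else $\ell$ is even and its
neighbors in $C$ are $w$ and $b$.
\end{proof}

From here on we fix a rung $R=r_1\dots r_k$, and set $X=X_R$ and $Y=Y_R$.

\subsection{Odd length}

\begin{lemma}\label{l:odd}
The length $\ell$ is not odd.
\end{lemma}

\begin{proof}
Suppose $\ell=2k+1$. A \emph{rail} is a path $C\sm N[R]$, where $C$ is a hole containing $R$.
By Lemma~\ref{l:opp} its lift is a bar whose vertices dominate no vertex, so a rail equals
its lift. Thus a rail $A$ is a bar of $G$, with sides $X_A,Y_A$ such that
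$X_A\cap H\subseteq X$ and $Y_A\cap H\subseteq Y$. Distinct rails are anticomplete, and every
vertex of $X\cup Y$ has a neighbor in a rail. Call $X_A\cap X$ and $Y_A\cap Y$ the
\emph{traces} of $A$.

\begin{claim}\label{c:o1}
Two rails have nested traces on one of $X,Y$ and disjoint traces on the other.
\end{claim}
If the traces meet on both $X$ and $Y$, we get a hole of length $2k$. If they are nested on
neither, we get a hole of length $2k+2$.\done

\begin{claim}\label{c:o2}
If $z\in X_A\sm X$, then $z\in X_{A'}$ for at least two rails $A'$, and all such rails have
the same trace on $X$. The same holds for $Y$.
\end{claim}
A neighbor $c\in X\sm X_A$ of $z$ would give a hole $RczAy$ of length $2k+2$. So the trace of
$A$ is $N(z)\cap X$. Take a hole containing $A$ and $z$, and let $s\notin A$ be the other
neighbor of $z$ in it. Then $s\notin N[R]$, $s\in S_{z^*}$ and $z^*\in X$. So some hole
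contains $sz^*r_1$, and $s$ lies in a second rail.\done

\begin{claim}\label{c:o3}
Every rail $A$ has $X_A\subseteq X$ and $Y_A\subseteq Y$.
\end{claim}
Otherwise, up to symmetry, choose $z\notin X$ lying in some side $X_A$, and in as few of them
as possible. Let $A,A'$ be two such rails. Their traces on $Y$ are disjoint. If
$Y_A\not\subseteq Y$, then~(\ref{c:o2}) gives another rail $A''$ with the same trace on $Y$ as
$A$, and $A',A''$ have disjoint traces on both $X$ and $Y$. So $Y_A\subseteq Y$, and likewise
$Y_{A'}\subseteq Y$.

Suppose $c\in X_A\sm X_{A'}$. Then $c\notin X$, so by the choice of $z$ some rail $A''$ has
$c\in X_{A''}$ and $z\notin X_{A''}$. The rails $A',A''$ have the same trace on $X$, hence
disjoint traces on $Y$. So $A''czA'$ and two vertices of $Y$ form a hole of length $2k+2$.
By symmetry $X_A=X_{A'}$, contrary to Lemma~\ref{l:diag}.\done

Choose a rail $A$ with $X_A$ maximal, and suppose $X_A\ne X$. By~(\ref{c:o1}), the rails split
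into two non-empty groups, according to whether their trace on $X$ is included in $X_A$ or
disjoint from it. Rails of different groups have nested traces on $Y$. A maximal trace on $Y$
therefore includes those of the other group. It then meets, and so includes, those of its own
group. Hence it is $Y$.

Up to reversing $R$, some rail $A$ thus has $X_A=X$. The bars $A$ and $R\sm\{r_k\}$ are
parallel and share the side $X$, contrary to Lemma~\ref{l:diag}.
\end{proof}

\subsection{Even length}

Now $\ell=2k+2$. Each $b\in N_H(w)\sm\{r_k\}$ lies on a hole of $H$ containing $bwr_k$. Let
$A_b$ be the bar given by Lemma~\ref{l:opp}(b), which depends only on $b$, and let
$A_{r_k}=R\sm\{r_k\}$. If $b$ is isolated in $N_H(w)$, then $A_b\cup\{b\}$ is a rung ending in
$b$, and $\{b\}$ is a direction of $w$. In this subsection, \emph{rung} means a rung of this
form. By Lemma~\ref{l:local}(b), $w$ has at most one other direction. Call it $Q$, with
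$Q=\emptyset$ if there is none. We use two facts.
\begin{enumerate}[label=(F\arabic*)]
\item For every $b\in N_H(w)$ and every rung $R'$, we have $N_H(A_b)\sm\{b\}\subseteq X_{R'}$.
  This is Lemma~\ref{l:opp} for $R'$.
\item If $b,b'\in N_H(w)$ are adjacent, then $N_H(A_b)\cap N_H(A_{b'})=\emptyset$. Otherwise we
  get a hole of length $\ell-1$.
\end{enumerate}
The second half of the next proof adapts the usual arguments for finding a simplicial vertex
in a chordal graph, or a simple vertex in a strongly chordal graph~\cite{dirac,farber}.

\begin{lemma}\label{l:one}
$R$ is the only rung.
\end{lemma}

\begin{proof}
Suppose there are several. They are pairwise anticomplete. A neighbor of a rung is
\emph{private} if it has no neighbor in another rung.

\begin{claim}\label{c:e1}
At most one rung has a private neighbor.
\end{claim}
Let $z$ be a private neighbor of $R_1$, and $R_2$ another rung. Take a hole $xR_1ybA$ with
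$y\in Y_{R_1}$ and $z\in\{x,y\}$. Then $b\in S_w$, and $b\in Q$ since otherwise $A\cup\{b\}$
is a rung. Lifting shows that $A=A_{b^*}$. Suppose $z=x$. Pick a neighbor $b'\in Q\cap H$ of
$b^*$, and $x'\in N_H(A_{b'})\sm\{b'\}$. By (F1) and (F2), $zAb^*wR_2x'$ is a hole of length
$\ell+1$. So $z=y$, and $z$ lies in $W_w$ and has a neighbor in $Q$. If $R_2$ also has a private
neighbor $z'$, a path through $Q\cup\{z,z'\}$ between the last vertices of $R_1$ and $R_2$
contradicts Lemma~\ref{l:long}.\done

Let $R_0$ be the rung with a private neighbor, or any rung if there is none. Let $F$ be the union
of the sets $N[R']$ over all rungs $R'$. Choose a rung $R'$ and a component $Z$ of $F\sm N[R']$
not containing $R_0$, with $|Z|$ minimum. Such pairs exist with $R'=R_0$. The set $Z$ contains a
rung, so $N(Z)$ contains $w$ and meets $X_{R'}$ by (F1).

Let $x\in N(Z)\cap X_{R'}$ and $y\in N(Z)\cap Y_{R'}$. A path from $x$ to $y$ through $Z$ forms a
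hole with $R'$. Its vertex next to $y$ is in $S_w\cap F$, so it is the end of a rung. Hence some
rung in $Z$ has both $x$ and $y$ as neighbors.

Two rungs in $Z$ have nested neighborhoods in $X_{R'}$, since otherwise they lie with $w$ on a hole
of length $\ell+1$. The same holds in $Y_{R'}$, using a common neighbor given by (F1). Choose $x$ and
$y$ above, each adjacent to as few rungs of $Z$ as possible. A rung $R_1\subseteq Z$ adjacent to both
then satisfies $N(Z)\cap F\subseteq N(R_1)$.

A component of $Z\sm N[R_1]$ would be a component of $F\sm N[R_1]$, so $Z\subseteq N[R_1]$ by
minimality. Thus $R_1$ is the only rung in $Z$. It has no private neighbor, so $Z=R_1$. Hence
$X_{R_1}\subseteq X_{R'}$ and $Y_{R_1}\subseteq Y_{R'}$, contrary to Lemma~\ref{l:diag}.
\end{proof}

\begin{lemma}\label{l:even}
The length $\ell$ is not even.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{l:one}, the directions of $w$ are $\{r_k\}$ and $Q$. Let $b\in H$ be universal
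in $Q$. Let $A=A_b$, with sides $X_A$ and $B\ni b$ in $G$.

\begin{claim}\label{c:e2}
Let $z\notin H$, and let $a,s$ be neighbors of $z$ in different directions of $z^*$. Then $z$ is
adjacent to all vertices of $H$ in the direction of $s$.
\end{claim}
These vertices form a connected set that contains the neighbor $s^*$ of $z$. If the claim fails, this
set has an edge $s_1s_2$ with $z$ adjacent to $s_1$ and not to $s_2$. By Lemma~\ref{l:ears}(b) there is
a hole $az^*s_2p\dots$ with $p$ non-adjacent to $s_1$. As $z\in W_{z^*}$, the path $azs_1s_2$ contradicts
Lemma~\ref{l:long}.\done

Let $x\in X_A\cap H$. A vertex of $N_H(x)\sm(X\cup\{r_1\})$ lies on a hole of $H$ with $x$ and $R$, so
it is in $A_{b'}$ for some $b'\in Q\cap H$. By (F2), $b'=b$. So $x$ has two directions: an end of $A$,
and a direction containing $r_1$. By Lemma~\ref{l:opp}, $b$ also has two directions: an end of $A$, and a
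direction containing $w$ and $(Q\cap H)\sm\{b\}$.

Each vertex $z\notin H$ of $X_A$, $B$ or $Y$ lies on a hole containing $A$ or $R$, so it has neighbors in
both directions of $z^*$. By~(\ref{c:e2}), $X_A\subseteq X$, and $B\cup Y$ is complete to any
$b'\in(Q\cap H)\sm\{b\}$. Such a vertex $b'$ exists. If $z\in B$ and $y\in Y$ were non-adjacent,
$xAzb'yR$ would be a hole of length $\ell+1$. So $B\cup Y$ is a clique, and the bars $A$ and
$R\sm\{r_1\}$ are parallel.

By Lemma~\ref{l:diag} they have a diagonal. If it goes from $r_1$ to $B$, its second vertex is in $X$, so
it is not anticomplete to $X_A$. If it goes from $X_A$ to $Y$, it forms a hole with $R$, so its last
interior vertex is in $S_w\sm\{r_k\}=Q\subseteq N[b]$. Both cases contradict the definition of a diagonal.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\begin{theorem}\label{th:main}
Let $\ell\ge5$ be an integer. A graph is in $\CC_\ell$ if and only if it can be built from one-vertex
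graphs by the following operations:
\begin{enumerate}
\item gluing two graphs along a possibly empty clique;
\item adding a universal vertex;
\item adding a shadow;
\item copying a path.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two operations create no hole, and the last two preserve $\CC_\ell$ by Lemma~\ref{l:safe}.
Conversely, by Lemmas~\ref{l:nohub}, \ref{l:odd} and~\ref{l:even}, there is no irreducible graph. So every
graph of $\CC_\ell$ on at least two vertices results from one of the operations applied to proper induced
subgraphs. These are in $\CC_\ell$, and we conclude by induction.
\end{proof}

The bound $\ell\ge5$ is best possible. By~\cite{erdos}, for every $t\ge2$ there is a graph $F$ of girth at
least $6$ and chromatic number at least $t+2$. Taking $F$ minimal, its minimum degree is at least $t+1$. Its
complement $G$ is in $\CC_4$, because the complement of a longer hole contains a triangle or a $C_5$. If $G$
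had a clique cutset, deleting a stable set from $F$ would leave a star, and $F$ would be $3$-colorable. Also
$|N_G(u)\sm N_G[v]|\ge t$ for all distinct $u,v$. So $G$ has no dominated vertex and no true end with a copy,
and none of the four operations produces it. The description of $\CC_4$ remains open.

\begin{thebibliography}{99}
\bibitem{bm} H.-J. Bandelt and H.\,M. Mulder. Distance-hereditary graphs.
\emph{J. Combin. Theory Ser. B} 41 (1986), 182--208.

\bibitem{bpv} V. Boncompagni, I. Penev and K. Vu\v skovi\'c. Clique-cutsets beyond chordal graphs.
\emph{J. Graph Theory} 91 (2019), 192--246.

\bibitem{chps} K. Cameron, S. Huang, I. Penev and V. Sivaraman. The class of $(P_7,C_4,C_5)$-free graphs:
decomposition, algorithms, and $\chi$-boundedness. arXiv:1803.03315.

\bibitem{cook} L. Cook. \emph{On recognition algorithms and structure of graphs with restricted induced
cycles}. PhD thesis, Princeton University, 2021. arXiv:2312.11876.

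\bibitem{joint} L. Cook, J. Horsfield, M. Preissmann, C. Robin, P. Seymour, N.\,L.\,D. Sintiari,
N. Trotignon and K. Vu\v skovi\'c. Graphs with all holes the same length.
\emph{J. Combin. Theory Ser. B} 168 (2024), 96--158.

\bibitem{dirac} G.\,A. Dirac. On rigid circuit graphs.
\emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{erdos} P. Erd\H os. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{farber} M. Farber. Characterizations of strongly chordal graphs.
\emph{Discrete Math.} 43 (1983), 173--189.

\bibitem{source} J. Horsfield, M. Preissmann, C. Robin, N.\,L.\,D. Sintiari, N. Trotignon and
K. Vu\v skovi\'c. When all holes have the same length. arXiv:2203.11571.

\bibitem{penev1} I. Penev. On the clique-width of $(4K_1,C_4,C_6,C_7)$-free graphs.
\emph{Discrete Appl. Math.} 285 (2020), 688--690.

\bibitem{penev2} I. Penev. The class of $(2P_3,C_4,C_6)$-free graphs, parts I and II.
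arXiv:2511.10889 and arXiv:2511.10895.

\bibitem{wangwu} Y. Wang and R. Wu. Optimal $\chi$-boundness of $\ell$-holed graphs. arXiv:2508.07034.

\bibitem{wolk} E.\,S. Wolk. The comparability graph of a tree.
\emph{Proc. Amer. Math. Soc.} 13 (1962), 789--795.

\bibitem{woodroofe} R. Woodroofe. Vertex decomposable graphs and obstructions to shellability.
\emph{Proc. Amer. Math. Soc.} 137 (2009), 3235--3246.
\end{thebibliography}

\end{document}
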